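\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\fa{\mathfrak{a}}
\def\Div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\Rea{\operatorname{Re}}

\begin{document}

\title[Stokes system]{Resolvent and nonstationary $L_q$-estimates for the Stokes system with coefficients measurable in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for the Stokes system on a bounded Reifenberg flat domain. Locally, the coefficients are only measurable in one spatial direction and have small mean oscillation in the other variables. The stationary $W^1_q$-theorem of Dong and Kim is extended in three ways. We prove weighted estimates which are uniform in a resolvent parameter, for all $q\in(1,\infty)$. We solve the nonstationary system with time-dependent coefficients in the same range. For the stationary system with symmetric coefficients and $q\in(4/3,4)$, we remove the requirement that the measurable direction be almost normal to the boundary. For $d\ge3$ this range is optimal up to its endpoints.
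\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $L_q$-theory of the Stokes system
\begin{equation}\label{res}
\cL u-\lambda u+\nabla p=f+\Div F,\quad \Div u=g\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and of its nonstationary counterpart
\begin{equation}\label{par}
-u_t+\cL u+\nabla p=\Div F,\quad \Div u=0\quad\text{in }\bR\times\Omega,\qquad u=0\quad\text{on }\bR\times\partial\Omega.
\end{equation}
Here $\Omega\subset\bR^d$, $d\ge2$, is a bounded domain, $\Rea\lambda\ge0$, and $\cL u=D_\alpha(A^{\alpha\beta}D_\beta u)$ is strongly elliptic. The coefficients may jump across layers, as the viscosity of a stratified fluid does.

For $\lambda=0$ and $\cL=\Delta$, Galdi, Simader, and Sohr \cite{GSS} proved $W^1_q$-solvability on domains with a small Lipschitz constant. Coefficients with small mean oscillation were treated in \cite{CL,BS}. Dong and Kim \cite[Theorem 2.6]{DK1} allowed the coefficients to be only measurable in one direction, which near $\partial\Omega$ has to be almost normal. In \cite{DK2} they added Reifenberg flat domains and Muckenhoupt weights. For elliptic and parabolic systems whose layers meet the boundary, Dong and Xiong \cite{DX} proved H\"older estimates and gradient estimates in cones.

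Estimates uniform in $\lambda$ are known under stronger assumptions. See \cite{FS} for $\cL=\Delta$ on $C^{1,1}$ domains, \cite{AT} for regular variable viscosity, and \cite{PS} for two phases with a smooth interface. For $\cL=\Delta$ on Lipschitz domains, where $q$ must be restricted, see Shen \cite{S12,S26}. For $\cL=\Delta$ on $C^1$ domains, Geng and Shen \cite{GS} obtained all $q\in(1,\infty)$, and Liang \cite{Li} recently proved maximal regularity. For bounded measurable coefficients in $\bR^d$, Haardt \cite{Ha}, extending work of Tolksdorf, obtained gradient estimates for $2d/(d+2)-\varepsilon<q<2+\varepsilon$. For nonstationary systems with coefficients of small mean oscillation in $x$, there are interior estimates \cite{DP} and boundary estimates under the Lions boundary condition \cite{DKP}. We know of no such result for the Dirichlet condition, even on smooth domains.

We prove three theorems. Theorem \ref{thm1} is a weighted estimate for \eqref{res}, uniform in $\lambda$, for the coefficients and domains of \cite{DK2}. Its case $\lambda=0$ contains \cite[Theorem 2.6]{DK1}. It also carries the resolvent and maximal regularity estimates of \cite{GS,Li} on bounded domains over to this setting. Theorem \ref{thm2} solves \eqref{par} when the coefficients are measurable in one spatial direction and have small mean oscillation in the others and in $t$. Theorem \ref{thm3} concerns the stationary problem and lets the layers meet the boundary at any angle.

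The main obstacle is that the pressure cannot be bounded by $Du$ uniformly in $\lambda$. We therefore perturb with solenoidal test functions only, and move the boundary by a Piola transform instead of a cut-off. For coefficients depending on $x_1$ alone, we prove a Lipschitz estimate uniform in $\lambda$ (Lemma \ref{model}). Its proof starts from the quantity $A^{1\beta}D_\beta u+pe_1$ of \cite{DK1}. We then use the level set method of Caffarelli and Peral \cite{CP}, in a form close to \cite{S05,AM}; a related real variable argument was applied to the Stokes resolvent in \cite{S12}. Weighted estimates give $\mathcal R$-bounds, as in \cite{Fr}.

For \eqref{par} there is a second obstacle: local homogeneous solutions need not be regular in time. We split them according to their time frequency. The low frequencies have bounded gradient. The gradient of the high frequencies is concentrated in a thin boundary layer, so it is small in $L_s$. This gain is enough if $s$ is very close to $q$.

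Section \ref{s2} states the results and Section \ref{s3} collects the tools. Section \ref{s4} treats coefficients depending on one variable. The three theorems are proved in Sections \ref{s5}--\ref{s7}.

We use the following notation. Write $x=(x_1,x')$, $\Omega_r(x)=\Omega\cap B_r(x)$, $Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$, and
$$
C_r=\{|x_1|<r,\ |x'|<r\},\qquad C_r^+=C_r\cap\{x_1>0\}.
$$
The average of $h$ over $E$ is $(h)_E$. The uncentered maximal operator is $\cM$, and $\cM_t$ is the one in $t$ alone. For a Muckenhoupt weight $\omega\in\cA_q(\bR^d)$, $\|\cdot\|_{q,\omega}$ is the norm of $L_{q,\omega}=L_q(\Omega,\omega\,dx)$. The closure of $C_0^\infty$ in $W^1_q$ is $\mathring W^1_q$, and
$$
\cJ_q(G)=\{u\in\mathring W^1_q(G)^d:\Div u=0\}.
$$
Functions on $\Omega$ are extended by zero. Finally, $D_t^{1/2}$ is the Fourier multiplier $|\tau|^{1/2}$ in $t$.

\section{Main results}\label{s2}

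Throughout, $\operatorname{diam}\Omega\le K$, $\rho\in(0,1/100]$, and $A^{\alpha\beta}$ are real measurable $d\times d$ matrices such that, for some $\delta\in(0,1)$ and all $\xi_\alpha\in\bR^d$,
\begin{equation}\label{ell}
|A^{\alpha\beta}|\le\delta^{-1},\qquad A\xi:\xi:=\xi_\alpha\cdot A^{\alpha\beta}\xi_\beta\ge\delta|\xi|^2.
\end{equation}
We call $\Omega$ \emph{$(\rho,R_0)$-flat} if for all $x_0\in\partial\Omega$ and $r\le R_0$ there are orthonormal coordinates with origin $x_0$ in which
\begin{equation}\label{flat}
B_r\cap\{x_1>\rho r\}\subset\Omega\cap B_r\subset\{x_1>-\rho r\}.
\end{equation}

\begin{assumption}[$\rho,R_1$]\label{A1}
Let $t_0\in\bR$, $r\le R_1$, and either $B_r(x_0)\subset\Omega$ or $x_0\in\partial\Omega$. Then there are orthonormal coordinates with origin $x_0$, and coefficients $\bar A=\bar A(x_1)$ satisfying \eqref{ell}, such that
$$
(|A-\bar A|)_{Q_r(t_0,x_0)}\le\rho .
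$$
If $x_0\in\partial\Omega$, then \eqref{flat} holds in the same coordinates.
\end{assumption}

\begin{theorem}\label{thm1}
Let $A$ be independent of $t$, $q\in(1,\infty)$, and $[\omega]_{\cA_q}\le K_0$. There is $\rho=\rho(d,\delta,q,K_0)$ such that the following holds under Assumption \ref{A1} $(\rho,R_1)$. Let $\Rea\lambda\ge0$, $\mu=1+|\lambda|^{1/2}$, and $f,F,g\in L_{q,\omega}$ with $(g)_\Omega=0$. Then \eqref{res} has a unique solution $(u,p)\in\mathring W^1_{q,\omega}(\Omega)^d\times L_{q,\omega}$ with $(p)_\Omega=0$, and
\begin{equation}\label{est1}
\mu\|u\|_{q,\omega}+\|Du\|_{q,\omega}+\mu^{-1}\|p\|_{q,\omega}
\le N\big(\mu^{-1}\|f\|_{q,\omega}+\|F\|_{q,\omega}+\mu\|g\|_{q,\omega}\big),
\end{equation}
where $N=N(d,\delta,q,K_0,R_1,K)$ does not depend on $\lambda$.
\end{theorem}

\begin{remark}
Unlike in \cite{DK1,DK2}, here $\rho$ depends on no length scale of $\Omega$. For $\lambda=0$ and $\omega=1$ one may take $f\in L_s$ with $s>1$ and $s\ge qd/(q+d)$, because the Newtonian potential writes such an $f$ as the divergence of an $L_q$ field. If $A$ is symmetric, the proof works in every sector $|\arg\lambda|\le\theta<\pi$, with $\rho$ and $N$ depending also on $\theta$. Indeed, $\arg\lambda$ enters only through \eqref{coer}. For maximal regularity, see Lemma \ref{mult}.
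\end{remark}

A solution of \eqref{par} is a function $u\in L_q(\bR;\cJ_q(\Omega))$ such that
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega u\cdot\varphi+\int_\Omega ADu:D\varphi=\int_\Omega F:D\varphi,\qquad\varphi\in\cJ_{q'}(\Omega),
\end{equation}
as distributions in $t$. The pressure then exists as a distribution.

\begin{theorem}\label{thm2}
Let $q\in(1,\infty)$. There are $\rho_0=\rho_0(d,q)$ and $\rho=\rho(d,\delta,q,R_0,K)$ with the following property. Suppose that $\Omega$ is $(\rho_0,R_0)$-flat and that $A=A(t,x)$ and $\Omega$ satisfy Assumption \ref{A1} $(\rho,R_1)$. Then for each $F\in L_q(\bR\times\Omega)$ the system \eqref{par} has a unique solution, and
\begin{equation}\label{est2}
\|Du\|_{L_q(\bR\times\Omega)}+\|D_t^{1/2}u\|_{L_q(\bR\times\Omega)}\le N\|F\|_{L_q(\bR\times\Omega)},
\end{equation}
where $N=N(d,\delta,q,R_0,R_1,K)$. If $F=0$ for $t<0$, then $u=0$ for $t<0$.
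\end{theorem}

The last assertion covers the problem with zero initial data. Since $\rho$ does not depend on $R_1$, the theorem applies, for example, to all $C^1$ domains and all coefficients in $VMO(\bR^{d+1})$.

In the last result the direction of the layers is unrelated to the boundary.

\begin{assumption}[$\rho,R_1$]\label{A2}
We have $A^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}$, and Assumption \ref{A1} holds with $\bar A=\bar A(x\cdot e)$ in place of $\bar A(x_1)$, for some unit vector $e$ depending on $x_0$ and $r$.
\end{assumption}

\begin{theorem}\label{thm3}
Let $A$ be independent of $t$, $\lambda=0$, and $\omega=1$.

{\rm(i)} If $4/3<q<4$, there is $\rho=\rho(d,\delta,q)$ such that the conclusion of Theorem \ref{thm1} holds under Assumption \ref{A2} $(\rho,R_1)$.

{\rm(ii)} If $d\ge3$ and $q\notin[4/3,4]$, that conclusion fails for some smooth domain and some coefficients which satisfy Assumption \ref{A2} for every $\rho$, with a suitable $R_1$.
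\end{theorem}

We do not settle the endpoints $q=4/3$ and $q=4$.

\section{Auxiliary results}\label{s3}

For complex vector fields put
$$
\fa_\lambda(u,\varphi)=\int ADu:D\bar\varphi+\lambda u\cdot\bar\varphi,\qquad V[u]=(|Du|^2+|\lambda||u|^2)^{1/2}.
$$
We write $\bar\fa_\lambda$ when $A$ is replaced by $\bar A$. For real $\eta$,
\begin{equation}\label{coer}
\int\eta^2V[u]^2\le N(d,\delta)\Big|\int\eta^2\big(ADu:D\bar u+\lambda|u|^2\big)\Big|.
\end{equation}
Indeed, the real part controls $\eta Du$, and then the triangle inequality controls the other term.

\subsection*{The divergence equation}
A bounded domain $G$ is a John domain with constant $c$ if each point can be joined to a fixed center by a curve along which the distance to $\partial G$ is at least $c$ times the length traveled. We use the following theorem \cite{ADM,DRS}. On such a domain there is a linear operator $\cB$ which, for all $q\in(1,\infty)$ and $\omega\in\cA_q$, maps functions of mean zero in $L_{q,\omega}(G)$ into $\mathring W^1_{q,\omega}(G)^d$, with
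$$
\Div\cB g=g,\qquad \|D\cB g\|_{L_{q,\omega}(G)}\le N(d,q,c,[\omega]_{\cA_q})\|g\|_{L_{q,\omega}(G)}.
$$
A bounded $(\rho,R_1)$-flat domain is a John domain with $c=c(d,R_1,K)$; see \cite[Remark 3.3]{DK2}. We also need a local statement.

\begin{lemma}\label{locdiv}
Let $\Omega$ be $(\rho,R_1)$-flat, $x_0\in\partial\Omega$, and $r\le R_1/10$. If $g\in L_2(\Omega_r(x_0))$ has integral zero, there is $\psi\in\mathring W^1_2(\Omega_{8r}(x_0))^d$ with $\Div\psi=g$ and $\|D\psi\|_{L_2}\le N(d)\|g\|_{L_2}$.
\end{lemma}

\begin{proof}
Let $\mathsf d=\dist(\cdot,\partial\Omega)$. Suppose $x\in\Omega$ and $h=\mathsf d(x)<r$. Use \eqref{flat} at a nearest boundary point, with radius $10h$. Since $B_h(x)\subset\Omega$, we have $x_1\ge0.9h$. Hence $\mathsf d(x+se_1)\ge0.8h+s$ for $0\le s\le2h$, and the step from $x$ to $x+2he_1$ at least doubles $\mathsf d$.

Starting from any $x\in\Omega_r(x_0)$, repeat this step until $\mathsf d\ge r$. The path has length less than $4r$. In the coordinates for $x_0$ and $10r$, its endpoint lies in $B_{5r}\cap\{x_1\ge0.9r\}$. Join the endpoint to $re_1$ by a segment, on which $\mathsf d\ge0.8r$. The whole path stays in $B_{5r}$, and along it $\mathsf d$ is at least $1/13$ of the length traveled.

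Let $G$ be the union of the balls $B_{\mathsf d(y)/2}(y)$ over all points $y$ of all these paths. Then $\Omega_r(x_0)\subset G\subset\Omega_{8r}(x_0)$. Going radially to $y$ and then along a path shows that $G$ is a John domain with an absolute constant. Take $\psi=\cB g$ on $G$.
\end{proof}

We call $u\in\cJ_2(\Omega)$ \emph{homogeneous} in a ball $B$ if $\fa_\lambda(u,\varphi)=0$ for all $\varphi\in\cJ_2(\Omega\cap B)$. The next lemma uses no regularity of $A$.

\begin{lemma}\label{RH}
Let $\Omega$ be $(\rho,R_1)$-flat. There are $q_*>2$ and $N$, depending only on $d$ and $\delta$, such that if $2r\le R_1$ and $u$ is homogeneous in $B_{2r}(y)$, then
$$
(V[u]^{q_*})^{1/q_*}_{B_r(y)}\le N(V[u])_{B_{2r}(y)}.
$$
\end{lemma}

\begin{proof}
Put $V=V[u]$ and $s=2d/(d+1)$. First consider a ball, dilated to be $B_1$, in one of two situations. In the first, $B_1\subset\Omega$, $u$ is homogeneous in $B:=B_1$, and $c:=(u)_{B_1}$. In the second, $0\in\partial\Omega$, $R_1\ge10$, $u$ is homogeneous in $B:=B_8$, and $c:=0$. In both, the Sobolev--Poincar\'e inequality gives $\|u-c\|_{L_2(B_1)}\le N\|Du\|_{L_s(B_1)}$.

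Let $\eta\in C_0^\infty(B_1)$ equal $1$ on $B_{1/2}$. Using $\cB$ on $B_1$ or Lemma \ref{locdiv}, find $\psi\in\mathring W^1_2(\Omega\cap B)^d$ with $\Div\psi=2\eta\nabla\eta\cdot(u-c)$ and
$$
\|\psi\|_{L_{s'}}+\|D\psi\|_{L_2}\le N\|u-c\|_{L_2(B_1)}.
$$
Test the equation with $\eta^2(u-c)-\psi$. By \eqref{coer}, with norms over $B$,
$$
\|\eta V\|_{L_2}^2\le N\|Du\|_{L_2}\|Du\|_{L_s}+N|\lambda|\big(\|u\|_{L_1}^2+\|u\|_{L_s}\|u\|_{L_2}\big)\le N\|V\|_{L_2}\|V\|_{L_s}.
$$
Now let $B_{60h}(z)\subset B_{2r}(y)$. If $B_{2h}(z)\subset\Omega$, apply this to $B_{2h}(z)$. If $B_{2h}(z)$ contains $x_0\in\partial\Omega$, apply it to $B_{6h}(x_0)$. Otherwise $V=0$ in $B_h(z)$. In all cases, for every $\varepsilon>0$,
$$
(V^2)_{B_h(z)}\le\varepsilon(V^2)_{B_{60h}(z)}+N_\varepsilon(V^s)^{2/s}_{B_{60h}(z)}.
$$
Gehring's lemma \cite[Ch.~V]{Gi} and a covering give the assertion with an $L_2$ average on the right. The usual interpolation and iteration lower that exponent to $1$.
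\end{proof}

\subsection*{Normalization and straightening}
Let Assumption \ref{A1} hold, let $r\le R_1/100$, and let $B_r(y)$ meet $\Omega$. If $B_{8r}(y)\subset\Omega$, put $R=4r$ and use the coordinates for $t_0$, $y$, and $2R$. Otherwise put $R=40r$, choose $x_0\in\partial\Omega\cap B_{8r}(y)$, use the coordinates for $t_0$, $x_0$, and $2R$, and move the origin to $2\rho Re_1$. The dilation $u\mapsto R^{-1}u(t_0+R^2t,Rx)$, $\lambda\mapsto R^2\lambda$ preserves the sizes of $Du$, $V[u]$, and $D_t^{1/2}u$. After it, with $I=(-1,1)$, we have $r\ge1/40$ and
\begin{equation}\label{frame}
B_r(y)\subset C_{1/4},\qquad I\times C_1\subset Q_{100r}(0,y),\qquad \int_{I\times C_1}|A-\bar A|\le N\rho.
\end{equation}
Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $C_1\subset\Omega$. We then put $C_h^*=C_h$, $S=\emptyset$, and $\hat u=u$.
\item[(b)] $C_1^+\subset\Omega\cap C_1\subset\{x_1>-4\rho\}$. We then put $C_h^*=C_h^+$ and $S=C_1\cap\{|x_1|<4\rho\}$.
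\end{itemize}
In case (b), let $\phi(x_1)=x_1-4\rho\,(1-x_1/(4\rho))_+^2$ for $x_1\ge0$. Then $\phi(0)=-4\rho$, $1\le\phi'\le3$, and $|\phi''|\le1/\rho$. For $u\in\cJ_s(\Omega)$ define
$$
\hat u(x)=\big(u_1,\ \phi'(x_1)u_2,\ \dots,\ \phi'(x_1)u_d\big),\qquad x\in C_1^+,
$$
where each $u_j$ is evaluated at $(\phi(x_1),x')$. Put $\hat u=0$ for $x_1<0$. Then $\Div\hat u=\phi'\Div u=0$, $\hat u$ vanishes on $\{x_1=0\}$, and $\hat u=u$ in $C_1\setminus S$. Since $\|u\|_{L_s(S)}\le8\rho\|D_1u\|_{L_s(S)}$, a change of variables gives
\begin{equation}\label{piola}
\|\hat u-u\|_{L_s(C_1)}\le N\|u\|_{L_s(S)},\qquad\|D(\hat u-u)\|_{L_s(C_1)}\le N\|Du\|_{L_s(S)}.
\end{equation}
The first inequality holds for every $u\in L_s(\Omega)^d$.

\subsection*{Level sets}
Let $X$ be $\bR^d$, or $\bR^{d+1}$ with the cylinders $Q_r$ as balls. Let $1<\nu<\infty$ and $\omega\in\cA_\nu$, with $\omega=1$ if $X=\bR^{d+1}$. The following is a version of the lemmas in \cite{CP,S05,AM}. We give the proof because we need the dependence on the parameters.

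\begin{lemma}\label{level}
Let $0\le h\le H$ with $H\in L_1(X)\cup L_\nu(X)$. Let $\Gamma\ge0$ be measurable, $a\ge1$, $\varepsilon>0$, and $1<m\le\infty$. Suppose that on every ball $B$ we have $h\le h'+h''$, where $h',h''\ge0$ and
\begin{equation}\label{hyp}
(h'^{\,m})_B^{1/m}\le a\inf_B\cM H+\inf_B\Gamma,\qquad(h'')_B\le\varepsilon\inf_B\cM H+\inf_B\Gamma.
\end{equation}
Then for $\kappa\ge5^{d+2}a$ and $0<\gamma\le1$, with norms in $L_\nu(X,\omega)$,
\begin{equation}\label{lev}
\|h\|^\nu\le\Theta\|H\|^\nu+(\kappa/\gamma)^\nu\|\Gamma\|^\nu,\qquad
\Theta=N\kappa^\nu\Big(\Big(\frac a\kappa\Big)^m+\frac{\varepsilon+\gamma}\kappa\Big)^\vartheta.
\end{equation}
Here $N$ and $\vartheta>0$ depend only on $d,\nu,m$, and a bound for $[\omega]_{\cA_\nu}$, and $\vartheta=1$ if $\omega=1$. If $X=\bR^d$, $h=H$ has compact support, and $\Theta\le1/2$, then $\|h\|^\nu\le2(\kappa/\gamma)^\nu\|\Gamma\|^\nu$.
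\end{lemma}

\begin{proof}
For $\ell>0$ the set $E=\{\cM H>\ell\}$ is open and has finite measure. By Vitali's lemma it is covered by balls $B_i$ with centers $z_i$ and radii $\dist(z_i,X\setminus E)/2$, such that the balls $\frac15B_i$ are disjoint. Each $3B_i$ meets $X\setminus E$. If a ball meets $B_i$ and is not contained in $3B_i$, its fivefold dilate meets $X\setminus E$. So the average of $h$ over such a ball is at most $5^{d+2}\ell$. Hence $\cM(h1_{3B_i})>\kappa\ell$ on
$$
E_i=B_i\cap\{\cM h>\kappa\ell,\ \Gamma\le\gamma\ell\}.
$$
If $E_i\ne\emptyset$, the right-hand sides in \eqref{hyp} for $3B_i$ are at most $2a\ell$ and $(\varepsilon+\gamma)\ell$. The weak type inequalities give $|E_i|\le N((a/\kappa)^m+(\varepsilon+\gamma)/\kappa)|B_i|$. Now $\omega(E_i)\le N(|E_i|/|B_i|)^\vartheta\omega(\frac15B_i)$. Summing, we get
$$
\omega(\cM h>\kappa\ell)\le\kappa^{-\nu}\Theta\,\omega(\cM H>\ell)+\omega(\Gamma>\gamma\ell).
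$$
Integration against $\ell^{\nu-1}d\ell$ and the maximal function theorem give \eqref{lev}. For the last assertion, integrate over $(0,L)$ only. The first term on the right is then finite, because $\min(\cM h,L)\le C(1+|x|)^{-d}\in L_\nu(\bR^d,\omega)$. Absorb it and let $L\to\infty$.
\end{proof}

\section{$L_\infty$ and boundary layer estimates}\label{s4}

We call $v\in W^1_2(C_R^*)^d$ a \emph{model solution} in $C_R^*$ if $\Div v=0$, $\bar\fa_\lambda(v,\varphi)=0$ for all $\varphi\in\cJ_2(C_R^*)$, and, in case (b), $v=0$ on $\{x_1=0\}$.

\begin{lemma}\label{model}
Let $\bar A=\bar A(x_1)$ and $\mu=1+|\lambda|^{1/2}$. Every model solution in $C_1^*$ satisfies
$$
\|V[v]\|_{L_\infty(C^*_{1/2})}+\mu^{1/2}\|Dv\|_{L_2(C^*_{1/2})}\le N(d,\delta)\|V[v]\|_{L_2(C_1^*)}.
$$
\end{lemma}

\begin{proof}
Assume that $\|V[v]\|_{L_2(C_1^*)}=1$.

\emph{Step 1: tangential derivatives.} Let $z=\delta_hv$ be a difference quotient in $x_j$, $j\ge2$, and let $1/2<r<R<1-|h|$. Take $\eta\in C_0^\infty(C_R)$ with $\eta=1$ on $C_r$ and $|\nabla\eta|\le N/(R-r)$. Let $\psi=\cB(2\eta\nabla\eta\cdot z)$ on $C_R^*$, and test the equation of $z$ with $\eta^2z-\psi$. In the term containing $\lambda$ and $\psi$, move the difference quotient onto $\psi$:
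$$
\Big|\int z\cdot\bar\psi\Big|=\Big|\int v\cdot\delta_{-h}\bar\psi\Big|\le\frac N{R-r}\|v\|_{L_2(C_1^*)}\|z\|_{L_2(C_R^*)}.
$$
By \eqref{coer} and $\|z\|_{L_2(C_R^*)}\le1$,
\begin{align*}
\|V[z]\|^2_{L_2(C_r^*)}&\le\frac N{R-r}\big(\|Dz\|_{L_2(C_R^*)}+|\lambda|\|v\|_{L_2(C_1^*)}\big)\|z\|_{L_2(C_R^*)}\\
&\le\frac N{R-r}\|V[z]\|_{L_2(C_R^*)}.
\end{align*}
Young's inequality and iteration over the radii bound $V[z]$ in $L_2$ on smaller cylinders, uniformly in $h$ and $\lambda$. By induction, each $D^k_{x'}v$ is a model solution in $C^*_{7/8}$, and $\|V[D_{x'}^kv]\|_{L_2(C^*_{7/8})}\le N_k$.

\emph{Step 2: reduction to one variable.} Write $\Phi=O(M)$ if $\|D^k_{x'}\Phi\|_{L_2(C^*_{7/8})}\le N_kM$ for all $k\ge0$. Let $J$ be the range of $x_1$ in $C_{7/8}^*$. By the Sobolev inequality in $x'$, $\Phi=O(M)$ implies $\|\Phi(\cdot,x')\|_{L_2(J)}\le NM$ for each $x'$. If also $D_1\Phi=O(M)$, then $|\Phi|\le NM$.

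Step 1 says that $Dv=O(1)$ and $|\lambda|^{1/2}v=O(1)$. Since $D_1v_1=-\sum_{j\ge2}D_jv_j$, it follows that
\begin{equation}\label{easy}
D_{x'}v,\ D_1v_1=O(\mu^{-1}),\qquad|D_{x'}v|+|D_1v_1|+|\lambda|^{1/2}|v_1|\le N.
\end{equation}
The pressure $p$ with mean zero satisfies $\|p\|_{L_2(C_1^*)}\le N\mu$. By the differentiated equation, $\nabla D^k_{x'}p$ is bounded by $N_k\mu$ in $W^{-1}_2(C_{7/8}^*)$. Using $\cB$, this bounds $D_{x'}^kp$ in $L_2$ up to a constant. The constant is controlled by testing against a fixed bump function. Thus $p=O(\mu)$.

Let $U=\bar A^{1\beta}D_\beta v+pe_1$. The system reads
$$
D_1U=\lambda v-\sum_{\alpha\ge2}\bar A^{\alpha\beta}D_\alpha D_\beta v-(0,D_{x'}p).
$$
The first row gives $U_1,D_1U_1=O(\mu)$. In the other rows use $D_{x'}p=D_{x'}U_1+O(1)$. For fixed $x'$, the function $w=(v_2,\dots,v_d)$ then satisfies
\begin{equation}\label{ode}
D_1(aD_1w+b)-\lambda w=h_1+h_2\quad\text{in }J.
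\end{equation}
Here $a=(\bar A^{11}_{ij})_{i,j\ge2}$ is elliptic, $b$ is a combination of $D_{x'}v$ and $D_1v_1$ with bounded coefficients, $h_1=-D_{x'}U_1$, and $h_2=O(1)$. With $\|\cdot\|$ the norm of $L_2(J)$, we have
\begin{equation}\label{data}
|b|+\mu\|b\|+\mu^{-1}\big(|h_1|+\|D_1h_1\|\big)+\|h_2\|+\|D_1w\|+|\lambda|^{1/2}\|w\|\le N.
\end{equation}
In case (b), also $w(0)=0$. Suppose that $|\lambda|\ge1$, and let $\eta$ be Lipschitz with support in $(-7/8,7/8)$. Testing \eqref{ode} with $\eta^2w$ gives
\begin{equation}\label{en}
\int_J\eta^2\big(|D_1w|^2+\mu^2|w|^2\big)\le N\int_J\big(|\eta'|^2|w|^2+\eta^2|b|^2+\mu^{-2}\eta^2|h_1+h_2|^2\big).
\end{equation}
Fix such a cut-off $\zeta$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-3/4,3/4]$.

\emph{Step 3: the $L_\infty$ estimate.} Let $y\in J$, $|y|\le1/2$, and $J_y=(y,y+1/(8\mu))$. We claim that
\begin{equation}\label{short}
\int_{J_y}\big(|D_1w|^2+|\lambda||w|^2\big)\le N/\mu.
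\end{equation}
For $|\lambda|\le1$ this is part of \eqref{data}. For $|\lambda|\ge1$ take $\eta=\zeta e^{-c\mu|x_1-y|}$ in \eqref{en}. If $c=c(d,\delta)$ is small, the derivative of the exponential is absorbed on the left. The remaining terms are at most $N/\mu$, by \eqref{data} and $\int\eta^2\le N/\mu$. This proves \eqref{short}.

On $J_y$ we have $|w|\le(|w|)_{J_y}+\int_{J_y}|D_1w|$, so $|\lambda|^{1/2}|w|\le N$. Then, by \eqref{ode},
$$
|aD_1w+b|\le(|aD_1w+b|)_{J_y}+\int_{J_y}\big(|\lambda||w|+|h_1|+|h_2|\big)\le N.
$$
Together with \eqref{easy}, this gives $V[v]\le N$ in $C_{1/2}^*$.

\emph{Step 4: the $L_2$ estimate.} We may assume that $|\lambda|\ge1$. Let $\chi=\min(1,\mu|x_1|)$ and $\tilde w=w+\chi h_1/\lambda$. In case (b), $\tilde w(0)=0$. The function $\tilde w$ solves \eqref{ode} with $b$ replaced by $\tilde b=b-aD_1(\chi h_1)/\lambda$ and $h_1$ replaced by $(1-\chi)h_1$. By \eqref{data},
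$$
\|\tilde w\|\le N\mu^{-1},\qquad\|D_1(\chi h_1)/\lambda\|+\|\tilde b\|+\mu^{-1}\|(1-\chi)h_1\|\le N\mu^{-1/2}.
$$
Now \eqref{en} for $\tilde w$, with $\eta=\zeta$, gives $\|\zeta D_1w\|\le N\mu^{-1/2}$. Integrate in $x'$ and use \eqref{easy}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

Let $\sigma=1/2-1/q_*$, with $q_*$ from Lemma \ref{RH}.

\begin{lemma}\label{approx}
Let Assumption \ref{A1} hold, let $B$ have radius $r\le R_1/200$, and let $u$ be homogeneous in $200B$. Then $V[u]\le V'+V''$ on $B$, where
$$
\|V'\|_{L_\infty(B)}+\rho^{-\sigma}(|V''|^2)_B^{1/2}\le N(d,\delta)(V[u])_{200B}.
$$
\end{lemma}

\begin{proof}
We may assume that $B$ meets $\Omega$, and normalize as in \eqref{frame}. For $\varphi\in\cJ_2(C_1^*)$,
$$
\bar\fa_\lambda(\hat u,\varphi)=\bar\fa_\lambda(\hat u-u,\varphi)+\int(\bar A-A)Du:D\bar\varphi.
$$
By \eqref{coer} and the Lax--Milgram lemma, there is $w\in\cJ_2(C_1^*)$ with $\bar\fa_\lambda(w,\varphi)=\bar\fa_\lambda(\hat u,\varphi)$ for all such $\varphi$. Then $v=\hat u-w$ is a model solution. By \eqref{piola}, \eqref{frame}, and H\"older's inequality,
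$$
\|V[u-v]\|_{L_2(C_1)}\le N\|V[u]\|_{L_2(S)}+N\|(\bar A-A)Du\|_{L_2(C_1)}\le N\rho^\sigma\|V[u]\|_{L_{q_*}(C_1)}.
$$
Take $V'=V[v]$ and $V''=V[u-v]$, and apply Lemmas \ref{model} and \ref{RH}.
\end{proof}

For $\Phi=(F,f)\in L_2(\Omega)$, let $u\in\cJ_2(\Omega)$ solve
$$
\fa_\lambda(u,\varphi)=\int F:D\bar\varphi+|\lambda|^{1/2}f\cdot\bar\varphi,\qquad\varphi\in\cJ_2(\Omega),
$$
and put $T_\lambda\Phi=(Du,|\lambda|^{1/2}u)$. By \eqref{coer}, $T_\lambda$ has norm at most $N(d,\delta)$ on $L_2$. Its adjoint is the same operator for $\bar\lambda$ and the transposed coefficients, which also satisfy Assumption \ref{A1}.

\begin{lemma}\label{Tw}
In the setting of Theorem \ref{thm1}, $\|T_\lambda\Phi\|_{q,\omega}\le N\|\Phi\|_{q,\omega}$ for all bounded $\Phi$.
\end{lemma}

\begin{proof}
Suppose first that $1<q_0\le2$, $\nu=q/q_0>1$, $\omega\in\cA_\nu$, and that $T_\lambda$ is bounded on $L_{q_0}$ uniformly in $\lambda$. We check \eqref{hyp} with
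$$
h=H=|T_\lambda\Phi|^{q_0},\quad\Gamma=N_1\cM(|\Phi|^{q_0}),\quad m=\infty,\quad a=N(d,\delta),\quad\varepsilon=N(d,\delta)\rho^\sigma.
$$
Only $N_1$ will depend on $K/R_1$ and on the norm of $T_\lambda$ on $L_{q_0}$.

Let $B$ meet $\Omega$. If its radius exceeds $R_1/200$, take $h'=0$ and $h''=h$. This works because $\Omega\subset(1+200K/R_1)B$. Otherwise write $u=u^1+u^2$, where $u^1$ corresponds to $\Phi1_{200B}$. Then
$$
(V[u^1]^{q_0})_{200B}\le N_1(|\Phi|^{q_0})_{200B},\qquad
(V[u^2])_{200B}^{q_0}\le 2(h)_{200B}+2N_1(|\Phi|^{q_0})_{200B}.
$$
Since $u^2$ is homogeneous in $200B$, Lemma \ref{approx} gives $V[u^2]\le V'+V''$. After increasing $N_1$, \eqref{hyp} holds with $h'=3(V')^{q_0}$ and $h''=3(V'')^{q_0}+3V[u^1]^{q_0}$. Fix $\kappa=5^{d+2}a$, and choose $\gamma$ and $\rho$ so that $\Theta\le1/2$. This choice does not involve $N_1$. Lemma \ref{level} now gives the estimate.

Taking $q_0=2$ and $\omega=1$ proves the unweighted estimate for each exponent above $2$. Duality gives each exponent below $2$. In general, the openness of the Muckenhoupt classes provides $q_0\in(1,\min(2,q))$ and a bound for $[\omega]_{\cA_{q/q_0}}$, both depending only on $d$, $q$, and $K_0$. Apply the first part with this $q_0$.
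\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Subtracting $\cB g$ from $u$ replaces $F$ by $F-AD\cB g$ and $f$ by $f+\lambda\cB g$. So we may assume that $g=0$. If $|\lambda|<1$, we may also assume that $f=0$: the gradient of its Newtonian potential is bounded by $NK\cM f$ in $\Omega$ and can be added to $F$.

Let $f$ and $F$ be bounded. The Lax--Milgram lemma and $\cB$ give a solution in $\cJ_2(\Omega)\times L_2(\Omega)$. Lemma \ref{Tw} bounds $Du$ and $|\lambda|^{1/2}u$ as in \eqref{est1}. Since $u$ vanishes on a fixed fraction of the ball with center $x$ and radius $2\dist(x,\partial\Omega)$,
$$
|u(x)|\le N\dist(x,\partial\Omega)\,\cM(Du)(x)\quad\text{a.e.}
$$
This bounds $\|u\|_{q,\omega}$. After cutting off and mollifying, it also shows that $u\in\mathring W^1_{q,\omega}$. Let $\omega'=\omega^{1-q'}\in\cA_{q'}$. Test the equation with $\cB(\eta-(\eta)_\Omega)$ for bounded $\eta$, and use the estimate for $\cB$ in $L_{q',\omega'}$. This gives
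$$
\|p\|_{q,\omega}\le N\big(\|Du\|_{q,\omega}+|\lambda|\|u\|_{q,\omega}+\|F\|_{q,\omega}+\|f\|_{q,\omega}\big).
$$
Hence \eqref{est1} holds, and existence for general data follows by density. Decrease $\rho$ so that the adjoint problem is solvable in $L_{q',\omega'}$. Testing with its solutions gives uniqueness.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s6}

A family of operators on $L_q(\Omega)$ is $\mathcal R$-bounded if
$$
\Big\|\big(\sum|T_j\Phi_j|^2\big)^{1/2}\Big\|_{L_q}\le N\Big\|\big(\sum|\Phi_j|^2\big)^{1/2}\Big\|_{L_q}
$$
for all finite selections $T_j$ from it. We use Weis's theorem \cite{We}: if a symbol $M(\tau)$ is $C^1$ for $\tau\neq0$, and $\{M(\tau)\}$ and $\{\tau M'(\tau)\}$ are $\mathcal R$-bounded, then $M$ is a Fourier multiplier on $L_s(\bR;L_q(\Omega))$ for $1<s,q<\infty$, with norm controlled by the two $\mathcal R$-bounds.

\begin{lemma}\label{mult}
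Let $A$ be independent of $t$ and $1<s,q<\infty$. Under Assumption \ref{A1} with $\rho=\rho(d,\delta,q)$, the family $\{T_\lambda:\Rea\lambda\ge0\}$ is $\mathcal R$-bounded on $L_q(\Omega)$. The multiplier with symbol $T_{i\tau}$ has norm at most $N(d,\delta,s,q,R_1,K)$ on $L_s(\bR;L_q(\Omega))$.
\end{lemma}

\begin{proof}
Let $q>2$ and $1<b<(q/2)'$. For $\eta\ge0$ of norm one in $L_{(q/2)'}$, put $\omega=(\cM\eta^b)^{1/b}\ge\eta$. Then $\|\omega\|_{L_{(q/2)'}}\le N$, and $[\omega]_{\cA_2}\le N(d,q)$ by the Coifman--Rochberg theorem. Lemma \ref{Tw} gives
$$
\int\sum|T_{\lambda_j}\Phi_j|^2\eta\le N\int\sum|\Phi_j|^2\omega\le N\Big\|\sum|\Phi_j|^2\Big\|_{L_{q/2}}.
$$
This is the $\mathcal R$-bound. The case $q<2$ follows by duality, and $q=2$ is immediate. With $\Pi(F,f)=(0,f)$, differentiation of the equation gives
$$
\tau\partial_\tau T_{i\tau}=\tfrac12\Pi T_{i\tau}+\tfrac12T_{i\tau}\Pi-i\operatorname{sgn}(\tau)\,T_{i\tau}\Pi T_{i\tau}.
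$$
So Weis's theorem applies.
\end{proof}

The block $\Pi T_{i\tau}\Pi$ gives maximal regularity, that is, $\|u_t\|_{L_s(L_q)}\le N\|f\|_{L_s(L_q)}$ for a force $f$ in place of $\Div F$.

We will apply Lemma \ref{mult} to the following \emph{model pair} $(\tilde A,G)$. In case (a) let $G=B_3$. In case (b) let $G$ be a fixed smooth bounded domain with $C_2^+\subset G\subset\{x_1>0\}$. Let
$$
\tilde A=\zeta_0\bar A+(1-\zeta_0)A_\Delta,
$$
where $A_\Delta$ denotes the coefficients of $\Delta$, and $\zeta_0\in C_0^\infty(C_2)$ satisfies $0\le\zeta_0\le1$ and $\zeta_0=1$ on $C_1$. Near the support of $\zeta_0$, $\partial G$ is contained in $\{x_1=0\}$. Freezing $\zeta_0$ on small balls shows that, for every $\rho'$, this pair satisfies Assumption \ref{A1} $(\rho',R')$ with $R'=R'(d,\delta,\rho')$. Let $T'_{i\tau}$ be the gradient component of $T_{i\tau}$ for this pair, and $\cT$ the multiplier with this symbol. Then
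\begin{equation}\label{Tmodel}
\|\cT\|_{L_s(\bR\times G)\to L_s(\bR\times G)}\le N(d,\delta,s),\qquad1<s<\infty.
\end{equation}

For $q>2$ we fix exponents, depending only on $d$ and $q$, such that
\begin{equation}\label{exps}
q_1=\frac{d+3}{d+2}\,q,\qquad2<s<s_1<q,\qquad\frac qs-1\le\frac1{8(d+2)q_1}.
\end{equation}
These conditions imply that $1/s-1/q_1<1/(d+2)$.

\begin{lemma}\label{key}
Let $q>2$ and let Assumption \ref{A1} hold. Let $u$ solve \eqref{par} with $D_t^{1/2}u\in L_q$, and put $W=\cM_t|Du|+|D_t^{1/2}u|$. Let $\Lambda\ge1$, and let $Q$ be a cylinder of radius $r\le R_1/100$. Then $|Du|\le Y'+Y''$ on $Q$, where
\begin{align*}
(|Y'|^{q_1})_Q^{s/q_1}&\le N\Lambda^{s/2}(W^s)_{100Q},\\
(|Y''|^s)_Q&\le N\Lambda^{-1/4}(W^s)_{100Q}+N\rho^{1-s/s_1}(W^{s_1})^{s/s_1}_{100Q}+N(|F|^s)_{100Q},
\end{align*}
and $N=N(d,\delta,q)$.
\end{lemma}

\begin{proof}
We may assume that $Q$ meets $\bR\times\Omega$. Normalize as in \eqref{frame}, and put $E=\|W\|_{L_s(I\times C_1)}$.

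\emph{Step 1: localization in time.} Let $u^0=u-(u(t,\cdot))_{C_1}$ in case (a) and $u^0=u$ in case (b). Take $\theta\in C_0^\infty(-1/2,1/2)$ equal to $1$ on $(-1/4,1/4)$, and put $z=\theta u^0$. Fields in $\cJ_2(C_1^*)$ have integral zero. Hence, for $\psi\in\cJ_2(C_1^*)$,
\begin{equation}\label{zeq}
\frac d{dt}\int z\cdot\psi+\int ADz:D\psi=\int\theta F:D\psi+\int\theta'u^0\cdot\psi.
\end{equation}
We have
$$
D_t^{1/2}z=\theta D_t^{1/2}u^0+c\int\frac{\theta(t)-\theta(t')}{|t-t'|^{3/2}}\,u^0(t')\,dt'.
$$
The integral is at most $N\cM_tu^0$ for $t\in I$, and at most $N|t|^{-3/2}\int_I|u^0|\,dt'$ for $t\notin I$. In case (a), $|u^0(t,x)|\le N\int_{C_1}|Du(t,y)||x-y|^{1-d}dy$. In case (b), $u^0$ is the integral of $D_1u$ from $-4\rho$ to $x_1$. Applying $\cM_t$ to these representations, we obtain
\begin{equation}\label{znorm}
\big\||z|+|Dz|+|D_t^{1/2}z|\big\|_{L_s(\bR\times\Sigma)}\le N\|W\|_{L_s(I\times\Sigma)},\qquad\Sigma=C_1\text{ or }S.
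\end{equation}
The same holds with $2$ in place of $s$, and with $\theta'u^0$ in place of $z$. Since $1/s-1/q_1<1/(d+2)$, the parabolic Sobolev embedding gives
\begin{equation}\label{sob}
\|\theta'u^0\|_{L_{q_1}(\bR\times C_1)}\le NE.
\end{equation}
Let $\hat z$ be obtained by straightening $z$ at each time. This operation commutes with $D_t^{1/2}$. By \eqref{piola}, \eqref{znorm}, and H\"older's inequality,
\begin{equation}\label{small}
\big\||D(\hat z-z)|+|D_t^{1/2}(\hat z-z)|\big\|_{L_s(\bR\times C_1)}\le N\rho^{1/s-1/s_1}\|W\|_{L_{s_1}(I\times C_1)}.
\end{equation}

\emph{Step 2: transfer to the model pair.} For $0<a<b\le1$, take $\zeta\in C_0^\infty(C_b)$ equal to $1$ on $C_a$, and put
$$
P_{a,b}\varphi=\zeta\varphi-\cB\big(\nabla\zeta\cdot\varphi-(\nabla\zeta\cdot\varphi)_{C_b^*\setminus\overline{C_a}}\big),
$$
with $\cB$ taken on the Lipschitz domain $C_b^*\setminus\overline{C_a}$. This operator is bounded in $L_l$ and in $W^1_l$ for $1<l<\infty$, and $P_{a,b}\varphi=\varphi$ in $C_a^*$. If $\varphi\in W^1_2$ is solenoidal, and vanishes on $\{x_1=0\}$ in case (b), then the average is zero and $P_{a,b}\varphi\in\cJ_2(C_b^*)$. Put
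$$
Z=P_{3/4,1}\hat z\in L_2(\bR;\cJ_2(G)),\qquad P=P_{1/2,3/4}.
$$

For $\varphi\in\mathring W^1_2(G)^d$, write $\varphi=\mathcal I(D\varphi)$, where $\mathcal I$ integrates $-D_1\varphi$ from $x_1$ to $(\operatorname{sgn}x_1)\infty$. The operator $\mathcal I$ is bounded on every $L_l(G)$. Its values outside $C_{1/2}$ depend only on its argument outside $C_{1/2}$. In $D(P\varphi)$, substitute $\varphi=\mathcal I(D\varphi)$ in all terms other than $\zeta D\varphi$. This gives $D(P\varphi)=\tilde P(D\varphi)$, with $\tilde P$ bounded on every $L_l(G)$. Both $1-P$ and $1-\tilde P$ annihilate functions supported in $C_{1/2}$. So functions in the ranges of their adjoints vanish in $C_{1/2}$.

Split $\varphi\in\cJ_2(G)$ as $P\varphi+(1-P)\varphi$. Use \eqref{zeq} with $\psi=P\varphi$, noting that $Z=\hat z$ and $\tilde A=\bar A$ in $C^*_{3/4}$. The result is
\begin{equation}\label{Zeq}
\frac d{dt}\int Z\cdot\varphi+\int\tilde ADZ:D\varphi=\frac d{dt}\int(h_1+h_2)\cdot\varphi+\int(F_0+F_1+F_2):D\varphi,
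\end{equation}
where, with functions on $C_1^*$ extended by zero to $G$,
\begin{gather*}
F_0=\mathcal I^*P^*(\theta'u^0),\qquad h_2=(1-P)^*Z,\qquad F_2=(1-\tilde P)^*(\tilde ADZ),\\
h_1=P^*(\hat z-z),\qquad F_1=\tilde P^*\big(\theta F+(\bar A-A)Dz+\bar AD(\hat z-z)\big).
\end{gather*}
For $j=1,2$, let $f_j$ be obtained from $h_j$ by the multiplier $i\operatorname{sgn}(\tau)|\tau|^{1/2}$. Up to sign, $f_j$ is the Hilbert transform of $D_t^{1/2}h_j$. Put $f_0=0$ and $\Phi_j=(F_j,f_j)$. All these functions belong to $L_2(\bR\times G)$. Taking the Fourier transform of \eqref{Zeq} in $t$, we find
$$
DZ=\cT\Phi_0+\cT\Phi_1+\cT\Phi_2.
$$
Moreover, $\Phi_2=0$ in $\bR\times C_{1/2}$, and by \eqref{frame} and \eqref{znorm}--\eqref{small},
\begin{equation}\label{Phis}
\begin{gathered}
\|\Phi_0\|_{L_{q_1}}+\|\Phi_2\|_{L_2}+\|\Phi_2\|_{L_s}\le NE,\\
\|\Phi_1\|_{L_s}\le N\|F\|_{L_s(I\times C_1)}+N\rho^{1/s-1/s_1}\|W\|_{L_{s_1}(I\times C_1)}.
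\end{gathered}
\end{equation}

\emph{Step 3: splitting in frequency.} If $\Phi\in L_2(G)$ vanishes in $C_{1/2}$, Lemma \ref{model} and a dilation give
\begin{equation}\label{freq}
\|T'_{i\tau}\Phi\|_{L_\infty(C^*_{1/4})}+(1+|\tau|)^{1/4}\|T'_{i\tau}\Phi\|_{L_2(C^*_{1/4})}\le N\|\Phi\|_{L_2(G)}.
\end{equation}
Let $\chi\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$. Define $\cT_{\rm lo}$ and $\cT_{\rm hi}$ by multiplying the symbol $1_{C_{1/4}^*}T'_{i\tau}1_{G\setminus C_{1/2}}$ by $\chi(\tau/\Lambda)$ and $1-\chi(\tau/\Lambda)$, respectively. By \eqref{freq}, Fourier inversion, and Plancherel's theorem,
$$
\|\cT_{\rm lo}\|_{L_2\to L_\infty}\le N\Lambda^{1/2},\qquad\|\cT_{\rm hi}\|_{L_2\to L_2}\le N\Lambda^{-1/4}.
$$
By \eqref{Tmodel}, $\cT_{\rm hi}$ is bounded on $L_{2q}$ uniformly in $\Lambda$. If $1/s=\beta/2+(1-\beta)/(2q)$, then $\beta\ge1/s$. The Riesz--Thorin theorem therefore gives $\|\cT_{\rm hi}\|_{L_s\to L_s}^s\le N\Lambda^{-1/4}$.

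On $Q$ we have $Du=DZ+D(z-\hat z)$. Take
$$
Y'=|\cT\Phi_0|+|\cT_{\rm lo}\Phi_2|,\qquad Y''=|\cT_{\rm hi}\Phi_2|+|\cT\Phi_1|+|D(z-\hat z)|.
$$
The required bounds follow from \eqref{Tmodel}, \eqref{small}, and \eqref{Phis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\|\cdot\|_q$ for the norm of $L_q(\bR\times\Omega)$. Let $\mathcal H_q$ be the Banach space of $u\in L_q(\bR;\cJ_q)$ with $u_t\in L_q(\bR;\cJ_{q'}^*)$. By the Hahn--Banach theorem, the elements of $L_q(\bR;\cJ_{q'}^*)$ are exactly the right-hand sides of \eqref{weak} with $F\in L_q$. Suppose that $u\in\mathcal H_q$ solves \eqref{par}, and that $v\in\mathcal H_{q'}$ solves the time-reversed system with transposed coefficients and data $\Psi$. Mollification in $t$ shows that
\begin{equation}\label{dual}
\iint\Psi:Du=\iint F:Dv.
\end{equation}

\emph{Step 1: the Laplacian.} Choose $\rho_0$ so that Lemma \ref{mult} and Theorem \ref{thm1} apply to $A_\Delta$ with exponents $q$ and $q'$. By the Fourier transform and density, \eqref{par} with $\cL=\Delta$ is solvable for both exponents, and \eqref{est2} holds. Uniqueness follows from \eqref{dual}. A solution for general $A$ solves this system with data $F+(A_\Delta-A)Du$. Hence, with $W$ as in Lemma \ref{key},
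\begin{equation}\label{W}
\|W\|_q\le N_0\big(\|Du\|_q+\|F\|_q\big)<\infty,\qquad N_0=N_0(d,\delta,q,R_0,K).
\end{equation}
Convex combinations of $A$ and $A_\Delta$ satisfy Assumption \ref{A1}. By the method of continuity, existence, uniqueness, and \eqref{est2} will follow from the a priori estimate $\|Du\|_q\le N\|F\|_q$.

\emph{Step 2: large cylinders.} Let $q\ge2$ and $k(t)=\|F(t)\|^2_{L_2(\Omega)}$. Below, $N'$ may depend on all the parameters, including $R_1$, $\rho$, and $\Lambda$. The energy inequality is
$$
\frac d{dt}\|u\|^2_{L_2(\Omega)}+\delta\|Du\|^2_{L_2(\Omega)}\le Nk.
$$
Since $\liminf_{t\to-\infty}\|u(t)\|_{L_2}=0$, Poincar\'e's inequality gives
\begin{equation}\label{decay}
\|u(t)\|^2_{L_2(\Omega)}\le N\int_{-\infty}^te^{-c(t-t')}k(t')\,dt',\qquad c=c(d,\delta,K)>0.
\end{equation}
Hence $\int_J\int_\Omega|Du|^2\le N'|J|\inf_J\cM_tk$ for every interval $J$ of length at least $(R_1/100)^2$. Thus every cylinder $Q$ of radius greater than $R_1/100$ satisfies
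$$
(|Du|^2)_Q\le N'\inf_Q\Gamma_1,\qquad\Gamma_1(t,x)=(1+\dist(x,\Omega))^{-d}\cM_tk(t).
$$
If $q>2$, then $\|\Gamma_1\|_{L_{q/2}(\bR^{d+1})}\le N'\|F\|_q^2$, and interpolation gives
\begin{equation}\label{large}
(|Du|^s)_Q\le\rho\,(W^{s_1})_Q^{s/s_1}+N'\inf_Q\Gamma_1^{s/2}.
\end{equation}

\emph{Step 3: the case $q>2$.} Apply Lemma \ref{level} on $\bR^{d+1}$ with
\begin{gather*}
h=|Du|^s,\quad H=W^s,\quad\nu=q/s,\quad m=q_1/s,\quad a=N\Lambda^{s/2},\quad\varepsilon=N\Lambda^{-1/4},\\
\Gamma=N\rho^{1-s/s_1}(\cM W^{s_1})^{s/s_1}+N\cM|F|^s+N'\Gamma_1^{s/2}.
\end{gather*}
Its hypothesis holds by Lemma \ref{key} on small cylinders, and by \eqref{large}, with $h'=0$, on large ones. Take $\gamma=\Lambda^{-1/4}$ and $\kappa=\Lambda^{(d+2)q_1}$, which is admissible for large $\Lambda$. By \eqref{exps}, $m-\nu\ge1/(d+2)$ and $\kappa^{\nu-1}\le\Lambda^{1/8}$. Therefore
$$
\Theta\le N\big(\Lambda^{q_1/2-q_1}+\Lambda^{1/8-1/4}\big)\le N\Lambda^{-1/8}.
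$$
Since $s_1<q$, \eqref{lev} and the maximal function theorem give
$$
\|Du\|_q^q\le\big(N\Lambda^{-1/8}+N(\kappa/\gamma)^\nu\rho^{1-s/s_1}\big)\|W\|_q^q+N'\|F\|_q^q,
$$
where $N=N(d,\delta,q)$. Insert \eqref{W}. Choose first $\Lambda$ large and then $\rho$ small, depending only on $d$, $\delta$, $q$, and $N_0$. Then $\|Du\|_q$ can be absorbed on the left.

\emph{Step 4: the other cases.} For $q=2$, integrate the energy inequality over $\bR$. For $q<2$, use \eqref{dual} and the solvability for $q'$; Assumption \ref{A1} is invariant under time reversal and transposition. Finally, let $F=0$ for $t<0$. If $q\ge2$, then $u=0$ for $t<0$ by \eqref{decay}. If $q<2$, take $\Psi$ supported in $\{t<0\}$. Then $v=0$ for $t>0$, so \eqref{dual} gives $\iint\Psi:Du=0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s7}

The following lemma replaces Lemma \ref{model} at the boundary.

\begin{lemma}\label{obl}
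Let $\lambda=0$, let $\bar A=\bar A(x\cdot e)$ be symmetric, and let $2<s<4$. Every model solution in $C_1^+$ satisfies
$$
\|Dv\|_{L_s(C_{1/4}^+)}\le N(d,\delta,s)\|Dv\|_{L_2(C_1^+)},
$$
with a constant independent of $e$.
\end{lemma}

\begin{proof}
Assume that $\|Dv\|_{L_2(C_1^+)}=1$, so that the pressure with mean zero satisfies $\|p\|_{L_2(C_1^+)}\le N$. After an orthogonal change of $x'$ and a change of sign, $e=(\cos\alpha,\sin\alpha,0,\dots,0)$ with $0\le\alpha\le\pi/2$. Fix $2=s_0<\dots<s_n=4$ with $1/s_j-1/s_{j+1}<1/d$. Let $\alpha_0=\alpha_0(d,\delta)$ be the smallest of the numbers $\rho$ that Theorem \ref{thm1} gives for these exponents and $\omega=1$.

\emph{Case 1: $\alpha\le\alpha_0$.} The model pair $(\tilde A,G)$ built from $\bar A$ satisfies Assumption \ref{A1} $(\alpha_0,R')$ with $R'=R'(d,\delta)$, if $e$ is taken as the first axis near the support of $\zeta_0$. For $\eta\in C_0^\infty(C_1)$, the pair $(\eta v,\eta p)$ solves \eqref{res} in $G$ with data satisfying
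$$
|f|\le N|\nabla\eta|(|Dv|+|p|),\qquad|F|+|g|\le N|\nabla\eta||v|.
$$
Suppose that $Dv,p\in L_{s_j}$ on a half cylinder containing these supports. By the Sobolev inequality, $F,g\in L_{s_{j+1}}$, and $f$ is the divergence of an $L_{s_{j+1}}$ field. Thus $n$ applications of Theorem \ref{thm1}, with shrinking cut-offs, bound $Dv$ in $L_4(C_{1/4}^+)$.

\emph{Case 2: $\alpha>\alpha_0$.} We use one-sided translations, an idea taken from Savar\'e \cite{Sa}. Let $b=(\sin\alpha,-\cos\alpha,0,\dots,0)$. Extend $v$ by zero to $x_1<0$, and put $v_h=v(\cdot-hb)$ for small $h>0$. Let $\eta\in C_0^\infty(C_{7/8})$ equal $1$ on $C_{3/4}$. By symmetry,
\begin{align*}
\int\eta^2\bar AD(v_h-v):D(v_h-v)&=\int\eta^2\big(\bar ADv_h:Dv_h-\bar ADv:Dv\big)\\
&\quad-2\int\eta^2\bar ADv:D(v_h-v).
\end{align*}
Here we take $v$ real, as we may. Since $b\cdot e=0$, the first integral on the right equals $\int(\eta^2(x+hb)-\eta^2(x))\bar ADv:Dv$, which is at most $Nh$. Since $b_1>0$, the field $\eta^2(v_h-v)$ belongs to $\mathring W^1_2(C_1^+)^d$. Testing with it bounds the second integral by
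$$
N\int|\nabla\eta|(|Dv|+|p|)|v_h-v|\le Nh.
$$
Now $v_h=0$ for $x_1<h\sin\alpha$. This proves the case $k=0$ of
\begin{equation}\label{strip}
\int_{C_{3/4}\cap\{0<x_1<h\}}|DD^k_{x''}v|^2\le N_kh,\qquad h>0,
\end{equation}
where $x''=(x_3,\dots,x_d)$. Step 1 of the proof of Lemma \ref{model} applies in the variables $x''$. So $D_{x''}^kv$ is a model solution in $C^+_{7/8}$ with gradient bounded in $L_2$, and \eqref{strip} holds for every $k$.

By \eqref{strip} and the Sobolev inequality in $x''$,
$$
\int_{B_{x_1}(x)}|Dv|^2\le Nx_1^{d-1},\qquad x\in C_{1/4}^+.
$$
The interior case of Lemma \ref{model}, rotated and dilated, now gives $|Dv|\le Nx_1^{-1/2}$ in $C_{1/4}^+$. Using \eqref{strip} once more on the strips $2^{-j-1}<x_1<2^{-j}$, we obtain
$$
\int_{C_{1/4}^+}|Dv|^s\le N\sum_{j\ge0}2^{j(s-2)/2}2^{-j}\le N.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Since $A$ is symmetric, each $\bar A$ may be replaced by its symmetric part. Let $2<q<4$ and $s=(q+4)/2$. Nothing in Section \ref{s3} uses the direction on which $\bar A$ depends. By Lemma \ref{obl}, Lemma \ref{approx} therefore holds with $(|V'|^s)_B^{1/s}$ in place of $\|V'\|_{L_\infty(B)}$. Repeat the first part of the proof of Lemma \ref{Tw} with $q_0=2$, $\omega=1$, $m=s/2$, and $a=N(d,\delta,q)$. Since $m>\nu=q/2$, we get $\Theta\le1/2$ by taking first $\kappa$ large and then $\gamma$ and $\rho$ small. Hence $T_0$ is bounded on $L_q$, and by duality on $L_{q'}$. The rest of the proof of Theorem \ref{thm1} is unchanged.

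(ii) Let $q>4$ and $\beta=1-2/q\in(1/2,1)$, and fix $\alpha\in(\pi/(2\beta),\pi)$. Use polar coordinates $(r,\phi)$, $0<\phi<\pi$, in the half plane $\{(x_1,x_2):x_1>0\}$. Put
$$
w=r^\beta\frac{\sin\beta\phi}{\sin\beta\alpha}\quad(\phi\le\alpha),\qquad
w=r^\beta\frac{\sin\beta(\pi-\phi)}{\sin\beta(\pi-\alpha)}\quad(\phi\ge\alpha).
$$
Since $\cot\beta\alpha<0<\cot\beta(\pi-\alpha)$, there are $a_1,a_2>0$ with
$$
a_1\cot\beta\alpha=-a_2\cot\beta(\pi-\alpha).
$$
Let $a$ equal $a_1$ and $a_2$ on the two sides of the line containing the ray $\phi=\alpha$, with $a=a_1$ where $\phi<\alpha$. Then $\Div(a\nabla w)=0$ in the half plane.

Let $\cL u=\Div(aDu)$, and let $\Omega$ be the model domain $G$ of case (b). Assumption \ref{A2} holds for every $\rho$, with $\bar A=A$. Take $\eta\in C_0^\infty(C_1)$ equal to $1$ near the origin. The pair $u=\eta we_3$, $p=0$ solves \eqref{res} with $F$ and $g$ bounded and $|f|\le Nx_1^{-1/2}$. Such an $f$ is the $x_1$-derivative of a bounded field, so it can be included in $F$. Thus the data are bounded. But the unique $W_2^1$ solution $u$ has $|Du|\simeq r^{-2/q}$ near the origin, so $Du\notin L_q(\Omega)$.

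Suppose that the conclusion of Theorem \ref{thm1} held for this operator with the exponent $q'<4/3$. Then $T_0$ would be bounded on $L_{q'}$, and hence on $L_q$. Applying this to $u-\cB g$ would give $Du\in L_q(\Omega)$, a contradiction.
\end{proof}

\end{document}
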